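\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\capI}{\mathcal{I}}
\newcommand{\capT}{\mathcal{T}}
\newcommand{\capH}{\mathcal{H}}
\newcommand{\capF}{\mathcal{F}}
\newcommand{\AlgO}{\mathsf{Alg}_\capO}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}
\DeclareMathOperator*{\holim}{holim}
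\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}

\title[$\TQ$-completion of $K(n)$-local ring spectra]{$\TQ$-completion and the Taylor tower of the identity for $K(n)$-local commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, at every odd prime and every chromatic height, that the Taylor tower of the identity functor evaluated on a $K(n)$-local nonunital commutative ring spectrum $A$ converges to the $\TQ$-completion of $A$. No connectivity, finiteness or flatness is assumed. The main step concerns the identity functor of spaces: the homotopy orbit spectral sequences for the Morava $K$-theory of its layers have a horizontal vanishing line that depends neither on the layer nor on the space.
\end{abstract}

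\maketitle

\section{Introduction}

Fix an odd prime $p$ and a height $n\geq 1$, and let $\capR$ be either the $K(n)$-local sphere or a Morava $E$-theory $E$ of height $n$. Let $\capO$ be the nonunital commutative operad and $\AlgO$ the $\infty$-category of $\capO$-algebras in $K(n)$-local $\capR$-modules. Its objects are the augmentation ideals of augmented $K(n)$-local $E_\infty$-algebras over $\capR$. This paper identifies the limit of the Taylor tower of the identity on all of $\AlgO$.

An $\capO$-algebra $A$ has two natural completions. One is the limit $P_\infty(\id)A$ of Goodwillie's tower \cite{Goodwillie}
\[
P_1(\id)A\longleftarrow P_2(\id)A\longleftarrow P_3(\id)A\longleftarrow\cdots,
\]
which plays the role of completion at the augmentation ideal. The other is the Bousfield--Kan completion $A^\wedge_\TQ$ with respect to topological Quillen homology \cite{HH}, that is, the limit of the partial totalizations $\TQ_sA$ of the $\TQ$-resolution of $A$. It is the algebra that can be rebuilt from the Koszul dual coalgebra of $A$.

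For connective operads in spectra, both completions recover any $0$-connected algebra \cite{HH,CH}. Schonsheck \cite{Schonsheck} showed that they still agree when $A$ is $(-1)$-connected and $\TQ(A)$ is $0$-connected. These results rest on connectivity estimates. A nonzero $K(n)$-local spectrum is never bounded below, so the chromatic setting has no radius of convergence to start from. This is also a setting where the comparison matters, because topological Quillen cohomology of $K(n)$-local rings computes unstable $v_n$-periodic homotopy groups of spheres \cite{BR}. We show that no hypothesis is needed there.

\begin{thm}\label{thm_main}
For every $A$ in $\AlgO$ there is a natural equivalence $P_\infty(\id)A\simeq A^\wedge_\TQ$ under $A$. Moreover, the towers $\{P_m(\id)A\}$ and $\{\TQ_sA\}$ have pro-isomorphic Morava $K$-homology.
\end{thm}

Let $\partial_N$ be the $N$th derivative of the identity of pointed spaces. For a spectrum $X$, put $\DD_N(X)=(\partial_N\wedge X^{\wedge N})_{h\Sigma_N}$. The $N$th layer of the Taylor tower of a space $Z$ is $\Omega^\infty\DD_N(\Sigma^\infty Z)$, and $\bigvee_N\DD_N(X)$ is the free spectral Lie algebra on $X$. The following result, proved in Section \ref{sec_line}, takes the place of connectivity. Set
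\[
q=2p^n-2,\qquad \delta=(5n+7)q+1 .
\]

\begin{thm}\label{thm_line}
For every spectrum $X$ and every $N\geq1$, the homotopy orbit spectral sequence
\[
E^2_{s,*}=H_s\big(\Sigma_N;K(n)_*(\partial_N\wedge X^{\wedge N})\big)\Longrightarrow K(n)_*\DD_N(X)
\]
has $E^{\delta+1}_{s,*}=0$ for all $s\geq\delta$. In particular, $K(n)_*\DD_N(X)$ is carried by the $(\delta-1)$-skeleton of $B\Sigma_N$.
\end{thm}

\begin{rem}
The map $A\to A^\wedge_\TQ$ is the unit of the Koszul duality adjunction of Francis--Gaitsgory \cite{FG}; see \cite[Section 2]{Heuts}. By Theorem \ref{thm_main}, a $K(n)$-local algebra is therefore recovered from its conilpotent Koszul dual coalgebra exactly when its Taylor tower converges.
\end{rem}

\begin{rem}
The point of Theorem \ref{thm_line} is that $\delta$ does not depend on $N$. For example, by Lemma \ref{lem_ghost}, a composite of $\delta$ maps that are zero on $K(n)_*$ induces zero on $K(n)_*\DD_N$ for all $N$ at once. Extended powers behave differently. At height one, the degree $p^r$ map of $S^0$ is nonzero on the Morava $K$-theory of the $p^r$th extended power, because the operation $\theta(a)=(a-a^p)/p$ lowers positive $p$-adic valuations by exactly one.
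\end{rem}

\noindent
{\bf Relationship to previous work.} Arone--Kankaanrinta \cite[Appendix A]{AK} compared the two completions for connected spaces by means of a bi-tower, and Schonsheck \cite{Schonsheck} adapted their method to operadic algebras. We use a bi-tower of the same kind. Heuts \cite{Heuts} showed that the comparison reduces to convergence of the Taylor tower on trivial algebras, a property he calls \emph{good completion}. In \cite[Section 13]{Heuts} he establishes it for standard Koszul operads in characteristic zero and for the associative operad, and he asks about the little disks operads. Theorem \ref{thm_main} proves it for the $E_\infty$ operad in $K(n)$-local spectra at odd primes. The reduction in Section \ref{sec_outline} is thus not new; our contribution is the convergence on trivial algebras, together with Theorem \ref{thm_line}.

Arone--Mahowald \cite{AM} proved that almost all layers of a sphere are $K(n)$-acyclic. This is false for a wedge of two spheres, and Theorem \ref{thm_line} is a form of their theorem that holds for every space. We use their calculation as an input, along with the work of Arone--Dwyer--Lesh \cite{ADL} and Arone--Brantner \cite{AB} on partition complexes. Brantner \cite{Brantner} computed the $E$-homology of the layers when the $E$-homology of $X$ is flat. The difficulty here is to allow arbitrary torsion. For one fixed group, vanishing lines follow from Tate vanishing \cite{GS,MNN}. Our use of filtered objects to measure the failure of $E/u$ to be commutative is inspired by Hopkins--Lurie \cite{HL} and Burklund \cite{Burklund}.

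Section \ref{sec_comparison} uses in an essential way that $p$ is odd. We do not know whether the theorems hold for $p=2$, or with $T(n)$ in place of $K(n)$.

\section{Outline of the main argument}\label{sec_outline}

Let $U$ be the trivial algebra functor and $Q$ its left adjoint, so that $\TQ=UQ$. Put $A^\bullet=(UQ)^{\bullet+1}A$ and $\TQ_sA=\Tot_sA^\bullet$. Consider the bi-tower $Z_{m,s}=\Tot_sP_m(\id)A^\bullet$ and the maps
\begin{equation}\label{eq_bitower}
P_m(\id)A\longrightarrow Z_{m,s}\longleftarrow \TQ_sA .
\end{equation}

The rows, in which $m$ is fixed, are handled formally. The functor $P_m(\id)$ has a finite filtration with layers $A\mapsto (QA)^{\wedge j}_{h\Sigma_j}$. The coaugmented cosimplicial module $QA\to QA^\bullet$ is split, so each layer takes $A^\bullet$ to a split cosimplicial module. Hence the fibers of the left map in \eqref{eq_bitower} form a pro-zero tower in $s$. It follows that $\holim_{m,s}Z_{m,s}\simeq P_\infty(\id)A$.

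For the columns, let $I^{m+1}A$ be the fiber of $A\to P_m(\id)A$. Write $K_*$ for Morava $K$-homology, as in Assumption \ref{assumption}.

\begin{prop}\label{prop_columns}
For every $w\geq2$ there is an $m\geq w$ such that $K_*I^m(UX)\to K_*I^w(UX)$ is zero for all $K(n)$-local $\capR$-modules $X$.
\end{prop}

The fiber of the right map in \eqref{eq_bitower} is $\Tot_sI^{m+1}A^\bullet$. For fixed $s$ this is a finite limit of towers of the form $\{I^{m+1}(UX)\}_m$. Its $K$-homology is therefore pro-zero, and its limit is contractible by Lemma \ref{lem_limit}. Thus $\holim_{m,s}Z_{m,s}\simeq A^\wedge_\TQ$. Both maps in \eqref{eq_bitower} induce pro-isomorphisms on $K_*$, and Theorem \ref{thm_main} follows.

Section \ref{sec_columns} deduces Proposition \ref{prop_columns} from the vanishing line. To prove the vanishing line, we divide the $p$-subgroups of $\Sigma_N$ into those of order at most $p^c$ and the rest. The small subgroups contribute differentials whose length is bounded linearly in $c$. The large subgroups cannot distinguish $X$ from a wedge of spheres in a range that grows exponentially in $c$; this is Proposition \ref{prop_comparison}. For wedges of spheres there is a uniform bound by \cite{AM}. A single value of $c$ then works for all $X$ and $N$.

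\section{Background and preliminaries}\label{sec_background}

We work with $\infty$-categories throughout. A spectrum or module \emph{with $G$-action} is a functor out of $BG$, and $\Ind$ denotes induction.

\begin{assumption}\label{assumption}
The prime $p$ is odd, and $E$ is a Morava $E$-theory of height $n$ with perfect residue field $\kappa$. The elements $u_0=p,u_1,\dots,u_{n-1}$ generate the maximal ideal of $\pi_0E$. We give $K=E/(u_0,\dots,u_{n-1})$ the structure of an $E_1$-algebra over $E$ that is homotopy commutative \cite{Strickland,Angeltveit}. The symbol $\otimes$ means smash product over $E$, without localization. For an $E$-module $X$ we put $K_*X=\pi_*(K\otimes X)$, and for a spectrum $X$ we put $K_*X=\pi_*(K\wedge X)$.
\end{assumption}

Thus $K_*=\kappa[\beta^{\pm1}]$ with $|\beta|=2$, and the spectrum $K$ is a wedge of suspensions of $K(n)$. The functor $K_*$ is symmetric monoidal from $E$-modules to graded $K_*$-modules.

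Let $\capO^{\geq m}$ be the part of $\capO$ in arities at least $m$, and let $\mathbf 1$ be the unit symmetric sequence. Then
\[
I^mA\simeq\capO^{\geq m}\circ_\capO A,\qquad I^mA/I^{m+1}A\simeq (QA)^{\wedge m}_{h\Sigma_m};
\]
see \cite{HH,KP}. This description is valid $K(n)$-locally. Indeed, the quotients are homogeneous functors, and $\capO^{\geq m+1}\circ_\capO A$ is a colimit of diagonals of multi-reduced functors of more than $m$ variables.

Define symmetric sequences of spectra by $\capI^m=\capO^{\geq m}\circ_\capO\mathbf1$ and $B=\mathbf1\circ_\capO\mathbf1$. Up to $K(n)$-localization,
\begin{equation}\label{eq_trivial}
I^m(UX)\simeq\bigvee_{N\geq1}(\capI^m_N\wedge X^{\wedge N})_{h\Sigma_N},
\end{equation}
with powers of $X$ formed over $\capR$. We have $\capI^1=\mathbf1$ and $\capI^j/\capI^{j+1}\simeq S^jB$. Here, for any symmetric sequence $M$,
\[
(S^jM)_N=\bigvee_{\pi}\ \bigwedge_{b\in\pi}M_b ,
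\]
where $\pi$ runs over the partitions of $\{1,\dots,N\}$ into $j$ blocks.

The spectrum $B_N$ is the suspension spectrum of the doubly suspended partition complex, which we also denote by $B_N$; in particular $B_1=S^0$. It is a finite $\Sigma_N$-complex, its underlying space is a wedge of $(N-1)$-spheres, and its dual is $\partial_N$ \cite{Ching}. We need the following two theorems about it.

\begin{thm}[{\cite[Corollary 6.8 and the branching rule]{AB}; see also \cite{ADL}}]\label{thm_AB}\
\begin{enumerate}[label=(\roman*)]
\item If $V\leq\Sigma_N$ is a $p$-group, then $B_N^V$ is contractible unless $V$ is elementary abelian and acts freely on $\{1,\dots,N\}$.
\item Let $V\cong\FF_p^j$ act freely, where $j\geq1$ and $N=p^jM$, and let $W$ be its Weyl group. Then, $W$-equivariantly,
\[
B_N^V\simeq W_+\wedge_{\GL(V)\times\Sigma_M}(T_V\wedge B_M).
\]
Here $\Sigma_M$ permutes the orbits of $V$ and centralizes $V$. The space $T_V$ is the doubly suspended Tits building. It is a wedge of $j$-spheres whose $p$-local homology is the Steinberg module, which is projective over $\mathbb Z_{(p)}[\GL(V)]$.
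\item The restriction of $B_N$ to a Young subgroup $\prod_i\Sigma_{N_i}$ is equivalent to a finite wedge of spaces $\Ind_{\Sigma_k}\big((S^{N/k-1})^{\wedge k}\wedge B_k\big)$, where $k$ divides every $N_i$ and $\Sigma_k$ is embedded diagonally.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Sections 3 and 4]{AM}}]\label{thm_AM}
Let $\ell\geq3$ be odd.
\begin{enumerate}[label=(\roman*)]
\item $H^*(\DD_k(S^\ell);\FF_p)$ is zero unless $k$ is a power of $p$. For $k=p^j$ it is free over the subalgebra $A_{j-1}$ of the Steenrod algebra, which contains the Milnor primitives $Q_0,\dots,Q_{j-1}$.
\item There is a cofiber sequence
\[
\DD_k(S^\ell)\to\Sigma^{-1}\DD_k(S^{\ell+1})\to\Sigma^{-1}\DD_{k/2}(S^{2\ell+1}),
\]
whose last term is understood to be zero when $k$ is odd.
\end{enumerate}
\end{thm}

For a finite group $G$ and $s\geq-1$, let $\sE_s=\sE_sG$ be the $s$-skeleton of the standard model of $EG$. Let $\tE_s$ be the cofiber of $\sE_{s+}\to S^0$. A free $G$-complex of dimension at most $s$ maps to every $(s-1)$-connected $G$-complex, and the map is unique up to homotopy if the target is $s$-connected. We close the section with three standard facts.

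\begin{lem}\label{lem_ghost}
Let $f\colon Y\to Y'$ be a composite of $s+1$ maps of spectra, or of modules, with $G$-action. If each of these maps is null after forgetting the action, then $\sE_{s+}\wedge Y\to Y\to Y'$ is equivariantly null.
\end{lem}

\begin{proof}
The source is built in $s+1$ steps from objects induced from the trivial group. A map out of such an object becomes null when followed by a nonequivariantly null map. Now induct on $s$.
\end{proof}

\begin{lem}\label{lem_fixed_group}
Let $Y$ be a $K$-module with $G$-action. The norm $Y_{hG}\to Y^{hG}$ is an equivalence. For each $s$ there is an $s'$, depending only on $G$ and $s$, such that $\tE_s\wedge Y\to\tE_{s'}\wedge Y$ is equivariantly null.
\end{lem}

\begin{proof}
By \cite{GS} we have $K^{tG}\simeq *$, which gives the first claim. It also shows that the unit dies in $\pi_0(\tE_r\wedge K)^{hG}$ for some finite $r$. Hence $Y\to\tE_r\wedge Y$ is equivariantly null for every $Y$. The inclusion $\tE_s\to\tE_{s+r+2}$ factors through $\tE_s\to\tE_s\wedge\tE_r$ up to homotopy, because the join of $\sE_s$ and $\sE_r$ is free of dimension at most $s+r+1$.
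\end{proof}

\begin{lem}\label{lem_limit}
If $\{Y_m\}$ is a tower of $K(n)$-local $\capR$-modules and $\{K_*Y_m\}$ is pro-zero, then $\holim Y_m\simeq*$.
\end{lem}

\begin{proof}
The limit is $K(n)$-local, so it suffices to show that it is acyclic. For $\capR=E$ this holds because $K$ is a finite $E$-module.

For the sphere, choose a finite spectrum $F$ of type $n$. The spectra $W$ for which $\{\pi_*(W\wedge Y_m)\}$ is pro-zero form a thick subcategory that contains every $K(n)\wedge W'$. It therefore contains $L_nF$, which lies in the thick ideal generated by $K(n)$ \cite[Section 8]{HS}. Since $L_nF\wedge Y_m\simeq F\wedge Y_m$, we get $F\wedge\holim Y_m\simeq*$.
\end{proof}

\section{Analysis of the columns}\label{sec_columns}

In this section we prove Proposition \ref{prop_columns}, assuming the form of the vanishing line stated in Theorem \ref{thm_line_modules}.

For a symmetric sequence of spectra $M$ and an $E$-module $X$, put
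\begin{align*}
M(X)&=\bigoplus_{N\geq1}(M_N\wedge X^{\otimes N})_{h\Sigma_N},\\
M^{(s)}(X)&=\bigoplus_{N\geq1}(\sE_s\Sigma_{N+}\wedge M_N\wedge X^{\otimes N})_{h\Sigma_N}.
\end{align*}
Let $M\langle s\rangle(X)$ be the cofiber of $M^{(s)}(X)\to M(X)$. Note that $M\langle-1\rangle=M$.

\begin{defn}
A sequence of functors $F_0\to F_1\to\cdots$ on $E$-modules is \emph{negligible} if for every $s$ there is an $s'$ such that $K_*F_s(X)\to K_*F_{s'}(X)$ is zero for all $X$. A symmetric sequence $M$ is \emph{uniform} if $\{M\langle s\rangle\}_s$ is negligible.
\end{defn}

Both properties pass to summands and suspensions, and satisfy two-out-of-three in cofiber sequences.

\begin{thm}\label{thm_line_modules}
For every $E$-module $X$ and every $s\geq-1$, the map $K_*\partial\langle s\rangle(X)\to K_*\partial\langle s+\delta\rangle(X)$ is zero. In particular, $\partial$ is uniform.
\end{thm}

\begin{lem}\label{lem_wreath}
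If $M$ is uniform, then so is $S^jM$ for every $j\geq1$.
\end{lem}

\begin{proof}
For a finite set $T$, let $\sE_s(T)$ be the $s$-skeleton of the nerve of the contractible groupoid of orderings of $T$. For a partition $\pi$ of $\{1,\dots,N\}$ into $j$ blocks, put
\[
F_s(\pi)=\sE_s(\pi)\times\prod_{b\in\pi}\sE_s(b).
\]
The stabilizer of $\pi$ acts freely on this complex, which is $(s-1)$-connected and has dimension at most $(j+1)s$. So $\{F_s(\pi)\}$ and $\{\sE_s\Sigma_N\}$ are equivariantly interleaved, with bounds that depend only on $j$. We may therefore test uniformity using $F_s(\pi)$. That is, it suffices to show that the cofibers of
\[
\big(\sE_s\Sigma_{j+}\wedge M^{(s)}(X)^{\otimes j}\big)_{h\Sigma_j}\longrightarrow \big(M(X)^{\otimes j}\big)_{h\Sigma_j}=(S^jM)(X)
\]
are negligible. Let $R_s$ be the cofiber of $M^{(s)}(X)^{\otimes j}\to M(X)^{\otimes j}$. The cofiber in question is an extension of
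\[
(\sE_s\Sigma_{j+}\wedge R_s)_{h\Sigma_j}\qquad\text{and}\qquad\big(\tE_s\Sigma_j\wedge M(X)^{\otimes j}\big)_{h\Sigma_j}.
\]

The second sequence is negligible by Lemma \ref{lem_fixed_group}. The sequence $\{R_s\}$ is negligible by the K\"unneth theorem. For fixed $t$, induction over the cells of $\sE_t\Sigma_j$ shows that $\{(\sE_t\Sigma_{j+}\wedge R_s)_{h\Sigma_j}\}_s$ is negligible. Hence so is the diagonal sequence $t=s$.
\end{proof}

\begin{lem}\label{lem_koszul}
For $m\geq2$, the map $\capI^{m+1}_N\to\capI^m_N$ is null after forgetting the action of $\Sigma_N$.
\end{lem}

\begin{proof}
Both sides are zero for $N=1$, so let $N\geq2$. The spectrum $(S^jB)_N$ is a wedge of $(N-j)$-spheres. Since $\capI^{m+1}_N$ is built from these with $j\geq m+1$, it has cells only in dimensions at most $N-m-1$.

On the other hand $\capI^1_N\simeq*$, so $\Sigma\capI^m_N\simeq(\capI^1/\capI^m)_N$ is built from those with $j<m$. Thus $\capI^m_N$ has no homotopy below degree $N-m$, and the map is null.
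\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_columns}]
Write $D$ for duality. In arities $N\geq2$, the sequence $D\capI^w$ is a finite extension of suspensions of the sequences $D(S^jB)=S^j\partial$ with $j<w$. In arity $1$ it is zero. By Theorem \ref{thm_line_modules} and Lemma \ref{lem_wreath}, it is uniform. So there is an $s$ such that
\[
K_*(D\capI^w)^{(s)}(X)\longrightarrow K_*(D\capI^w)(X)
\]
is surjective for all $E$-modules $X$. Put $m=w+s+1$. By Lemmas \ref{lem_koszul} and \ref{lem_ghost}, the map
\begin{equation}\label{eq_dual_zero}
K_*(D\capI^w)(X)\longrightarrow K_*(D\capI^m)(X)
\end{equation}
is zero for all $X$.

Let $X$ be a finite $E$-module. The norm gives equivalences, natural in $m$,
\[
K\otimes(\capI^m_N\wedge X^{\otimes N})_{h\Sigma_N}\simeq\map_E\big((D\capI^m_N\wedge (DX)^{\otimes N})_{h\Sigma_N},K\big).
\]
Applying \eqref{eq_dual_zero} to $DX$ and taking $K_*$-duals, we see that $K_*\capI^m(X)\to K_*\capI^w(X)$ is zero. Since $m$ does not depend on $X$, the same holds for all $E$-modules by passage to filtered colimits.

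In view of \eqref{eq_trivial}, this proves the proposition for $\capR=E$. For the sphere, apply it to $E\wedge X$.
\end{proof}

\section{A uniform vanishing line}\label{sec_line}

We now prove Theorems \ref{thm_line_modules} and \ref{thm_line}. One ingredient, Proposition \ref{prop_comparison}, is left to Section \ref{sec_comparison}.

A filtered spectrum $F$ is a sequence $\cdots\to F_{a+1}\to F_a\to\cdots$ indexed by the integers. The Whitehead filtration of $Y$ is $\nu Y=\{\tau_{\geq a}Y\}_a$. The functor $\nu$ is lax symmetric monoidal for Day convolution. We write $\tau_{[a,b)}Y$ for $\tau_{\geq a}Y/\tau_{\geq b}Y$.

\begin{defn}
A filtered spectrum $F$ is \emph{$d$-small} if $\pi_tF_{a+d}\to\pi_tF_a$ is zero whenever $t<a$. It is \emph{$d$-null} if this map is zero for all $t$ and $a$. A spectrum $Y$ with $G$-action is \emph{$d$-small} if $(\nu Y)^{hG}$ is.
\end{defn}

Smallness of $Y$ is preserved by suspension, desuspension, finite sums and induction.

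\begin{lem}\label{lem_small}\
\begin{enumerate}[label=(\roman*)]
\item Let $F'\to F\to F''$ be a cofiber sequence in which $F'$ is $d'$-small. If one of $F$ and $F''$ is $d$-small, then the other is $(d+d')$-small.
\item Suppose that $\lim_a\pi_tF_a=0$ for all $t$. Then $F$ is $d$-small if and only if
\begin{equation}\label{eq_page}
\pi_t(F_{a+d}/F_{a+2d+1})\longrightarrow\pi_t(F_a/F_{a+d+1})
\end{equation}
is zero whenever $t<a$.
\end{enumerate}
Both statements also hold for $d$-null in place of $d$-small, with the condition $t<a$ omitted.
\end{lem}

\begin{proof}
Part (i) follows from the long exact sequences, since $\Sigma F'$ is also $d'$-small.

For (ii), suppose first that $F$ is $d$-small, and let $z$ lie in the source of \eqref{eq_page}. Its boundary dies in $\pi_{t-1}F_{a+d+1}$. So the image of $z$ in $\pi_t(F_{a+d}/F_{a+d+1})$ comes from $\pi_tF_{a+d}$, and hence dies in $\pi_t(F_a/F_{a+d+1})$.

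Conversely, suppose that the maps \eqref{eq_page} vanish. Let $G_a\subseteq\pi_tF_a$ be the image of $\pi_tF_{a+d}$. For $a>t$, every element of $G_a$ lifts to $\pi_tF_{a+d+1}$, so $G_{a+1}\to G_a$ is surjective. Since $\lim_a G_a=0$, these groups are zero.
\end{proof}

Fix $N$ and put $Z_N=\Sigma^{1-N}B_N$. This is a finite genuine $\Sigma_N$-spectrum whose underlying spectrum is a wedge of $0$-spheres. Let $\capF_j$ be the family of $p$-subgroups of $\Sigma_N$ of order at most $p^j$. For a spectrum $Y$ with $\Sigma_N$-action, let $Y^\flat$ be the associated Borel complete genuine spectrum, and define exact functors
\[
\capH(Y)=(Z_N\wedge Y)^{h\Sigma_N},\qquad
\capT_j(Y)=\big(\widetilde E\capF_j\wedge Z_N\wedge Y^\flat\big)^{\Sigma_N}.
\]
Because $Z_N$ is finite, there are natural maps $\capH\to\capT_0\to\capT_1\to\cdots$, and $\capT_0(Y)$ is the Tate construction of $Z_N\wedge Y$. We apply these functors levelwise to filtered objects. Since $Z_N\wedge\nu Y\simeq\nu(Z_N\wedge Y)$, the spectrum $B_N\wedge Y$ is $d$-small exactly when $\capH(\nu Y)$ is.

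\begin{lem}\label{lem_induced}
Let $0<b\leq N$, and suppose that $p^{j+1}$ does not divide $b$. If $Y$ is a $p$-local spectrum with an action of $H=\Sigma_b\times\Sigma_{N-b}$, then $\capT_j(\Ind_H^{\Sigma_N}Y)\simeq*$.
\end{lem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $H$. By the transfer, $Y$ is a retract of $\Ind_S^HY$. So $\capT_j(\Ind_H^{\Sigma_N}Y)$ is a retract of $(\widetilde E\capF_j\wedge Z_N\wedge Y^\flat)^S$.

Let $V\leq S$. By Theorem \ref{thm_AB}(i), either $B_N^V$ is contractible or $V$ acts freely on a set with $b$ elements. In the second case $V$ belongs to $\capF_j$. Hence $\widetilde E\capF_j\wedge B_N$ is $S$-equivariantly contractible.
\end{proof}

The next lemma bounds the contribution of the small subgroups.

\begin{lem}\label{lem_low}
Let $Y$ be a $K$-module with $\Sigma_N$-action. The fiber of $\capH(\nu Y)\to\capT_j(\nu Y)$ is $jq$-small. Consequently:
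\begin{enumerate}[label=(\roman*)]
\item if $p^{i+1}$ does not divide $N$, then $B_N\wedge Y$ is $iq$-small;
\item $\lim_a\pi_t\capT_j(\tau_{\geq a}Y)=0$ for all $j$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=0$ the fiber is $(Z_N\wedge\nu Y)_{h\Sigma_N}$. Its $a$th term has no homotopy below degree $a$, so it is $0$-small. It therefore suffices to show that, for $j\geq1$, the fiber of $\capT_{j-1}(\nu Y)\to\capT_j(\nu Y)$ is $q$-null.

By isotropy separation for adjacent families \cite[Chapter V]{LMS}, this fiber is
\[
\bigvee_{(V)}\big(Z_N^V\wedge\Phi^V(\nu Y)^\flat\big)_{hW(V)} .
\]
Here $V$ runs over conjugacy classes of subgroups of order $p^j$, and $W(V)$ is the Weyl group. By Theorem \ref{thm_AB}, only a freely acting elementary abelian group $V$ contributes. Up to suspension, its contribution is
\[
(T_V\wedge F)_{h\GL(V)},\qquad\text{where}\quad F=\big(B_M\wedge\Phi^V(\nu Y)^\flat\big)_{h\Sigma_M}.
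\]
The Steinberg module is projective. So $p$-locally, as a spectrum with $\GL(V)$-action, $T_V$ is a retract of a finite wedge of copies of $\Sigma^j\GL(V)_+$. The fiber is thus a retract of a finite sum of suspensions of $F$, and it remains to show that $F$ is $q$-null.

The group $V\times\Sigma_M$ acts on $\nu Y$ by maps of $\nu K$-modules, and $\Phi^V(-)^\flat$ is lax monoidal. Hence $F$ is a module over the filtered ring $\Lambda=\Phi^V(\nu K)^\flat$, formed with the trivial action on $K$. The map $F_{a+q}\to F_a$ is multiplication by the image of $1$ in $\pi_0\Lambda_{-q}$. Under periodicity $\Lambda_{-q}\simeq\Sigma^{-q}\Lambda_0$, this image is $\beta^{p^n-1}\in\pi_q\Lambda_0$.

Let $x\in(\tau_{\geq0}K)^2(BV)$ be the Euler class of a nontrivial character of $V$. The formal group has height $n$, so
\[
0=[p](x)=\beta^{p^n-1}x^{p^n}\cdot(\text{a unit}).
\]
The class $x$ becomes invertible in $\pi_*\Lambda_0$. Therefore $\beta^{p^n-1}=0$ there, and $F$ is $q$-null.

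For (i), Lemma \ref{lem_induced} with $b=N$ gives $\capT_i(\nu Y)\simeq*$. For (ii), part (i) and Lemma \ref{lem_small}(i) show that $\capT_j(\nu Y)$ is $d$-small for some $d$, which may depend on $N$.
\end{proof}

Next we treat sums of spheres.

\begin{lem}\label{lem_spheres}
If $X_0$ is a finite sum of suspensions of $E$, then $B_N\wedge(K\otimes X_0^{\otimes N})$ is $(n+1)q$-small for every $N$.
\end{lem}

\begin{proof}
Write $X_0=E\wedge\bigvee_iS^{\ell_i}$. The $N$th smash power of the wedge is a sum of spheres $\bigwedge_i(S^{\ell_i})^{\wedge N_i}$ induced from Young subgroups. By Theorem \ref{thm_AB}(iii), it suffices to treat
\[
Y=K\wedge B_k\wedge(S^{-\ell})^{\wedge k}
\]
with its $\Sigma_k$-action, for all $k\geq1$ and $\ell\in\mathbb Z$. The Thom isomorphism $E\wedge(S^2)^{\wedge k}\simeq\Sigma^{2k}E$ lets us assume that $\ell$ is $3$ or $4$.

If $k\leq2p^n$, then $Y$ is $nq$-small by Lemma \ref{lem_low}(i). So let $k>2p^n$. Up to reindexing, $(\nu Y)^{h\Sigma_k}$ is $\map(\DD_k(S^\ell),\nu K)$. We show that this is $2q$-null.

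By Theorem \ref{thm_AM}(ii), it suffices to show that $F=\map(\DD_{k'}(S^{\ell'}),\nu K)$ is $q$-null when $\ell'\geq3$ is odd and $k'>p^n$. The spectral sequence of $F$ is the Atiyah--Hirzebruch spectral sequence. Its first possible differential is $d_{q+1}$, a unit multiple of $Q_n$. By Theorem \ref{thm_AM}(i), the $Q_n$-homology of $H^*(\DD_{k'}(S^{\ell'});\FF_p)$ vanishes. So the $E_{q+2}$-page is zero, which says that the maps \eqref{eq_page} vanish for $d=q$. Since $\holim_aF_a\simeq*$, Lemma \ref{lem_small}(ii) applies.
\end{proof}

The following proposition controls the large subgroups.

\begin{prop}\label{prop_comparison}
Let $X$ be a finite $E$-module, and let $X_0$ be a finite sum of suspensions of $E$ with $K_*X_0\cong K_*X$. Let $c\geq0$ and $e\geq1$ satisfy $p^{c+1}>7(e-1)$. Then for all $N$ and $a$ there are equivalences
\[
\capT_c\big(\tau_{[a+i,a+e)}(K\otimes X^{\otimes N})\big)\simeq\capT_c\big(\tau_{[a+i,a+e)}(K\otimes X_0^{\otimes N})\big),\qquad0\leq i\leq e,
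\]
that are compatible with the maps between different values of $i$.
\end{prop}

\begin{prop}\label{prop_small}
For every finite $E$-module $X$ and every $N$, the spectrum $B_N\wedge(K\otimes X^{\otimes N})$ is $(\delta-1)$-small.
\end{prop}

\begin{proof}
Put $c=2n+3$, $d=(3n+4)q$ and $e=2d+1$. Then
\[
7(e-1)<28(3n+4)p^n\leq3^{n+4}p^n\leq p^{c+1},
\]
so Proposition \ref{prop_comparison} applies. Choose $X_0$ as there, and write $Y=K\otimes X^{\otimes N}$ and $Y_0=K\otimes X_0^{\otimes N}$.

By Lemmas \ref{lem_spheres}, \ref{lem_low} and \ref{lem_small}(i), the filtered spectrum $\capT_c(\nu Y_0)$ is $d$-small, because $(n+1)q+cq=d$. Proposition \ref{prop_comparison} identifies the maps \eqref{eq_page} for $\capT_c(\nu Y)$ with those for $\capT_c(\nu Y_0)$. By Lemmas \ref{lem_low}(ii) and \ref{lem_small}(ii), it follows that $\capT_c(\nu Y)$ is $d$-small. Using Lemma \ref{lem_low} once more, $\capH(\nu Y)$ is $(d+cq)$-small. Finally, $d+cq=\delta-1$.
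\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_line_modules}]
By passage to filtered colimits we may assume that $X$ is finite. Fix $N$, put $Y=B_N\wedge(K\otimes(DX)^{\otimes N})$, and write $\Gamma^s(-)=\map(\tE_s,-)^{h\Sigma_N}$. Then $\pi_*\Gamma^s(Y)$ is the $K_*$-dual of the $N$th summand of $K_*\partial\langle s\rangle(X)$. So we must show that $\pi_t\Gamma^{s+\delta}(Y)\to\pi_t\Gamma^s(Y)$ is zero.

Since $\sE_s$ has cells in dimensions at most $s$, and $E\Sigma_N/\sE_s$ has cells in dimensions greater than $s$, we have:
\begin{itemize}
\item $\pi_t\Gamma^s(\tau_{\geq a}Y)\to\pi_t\Gamma^s(Y)$ is surjective for $a\leq t+s+1$;
\item $\pi_t\Gamma^s(\tau_{\geq a}Y)\to\pi_t(\tau_{\geq a}Y)^{h\Sigma_N}$ is injective for $a\geq t+s+2$.
\end{itemize}
Put $a=t+s+2$, so that $a>t$. By the first statement, a class in $\pi_t\Gamma^{s+\delta}(Y)$ lifts to $\pi_t\Gamma^{s+\delta}(\tau_{\geq a+\delta-1}Y)$. By Proposition \ref{prop_small}, the lift maps to zero in $\pi_t(\tau_{\geq a}Y)^{h\Sigma_N}$. By the second statement it is then zero in $\pi_t\Gamma^s(\tau_{\geq a}Y)$, and hence in $\pi_t\Gamma^s(Y)$.
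\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_line}]
We may use $K$ in place of $K(n)$. Let $\{Y_s\}$ be the skeletal filtration of $Y=\DD_N(X)$. Theorem \ref{thm_line_modules}, applied to $E\wedge X$, says that $K_*(Y/Y_s)\to K_*(Y/Y_{s+\delta})$ is zero for $s\geq-1$. The case $s=-1$ is the last assertion of the theorem.

The group $E^{\delta+1}_{s,*}$ is the image of
\[
K_*(Y_s/Y_{s-\delta-1})\longrightarrow K_*(Y_{s+\delta}/Y_{s-1}).
\]
For $s\geq\delta$, a class in the source dies in $K_*(Y/Y_{s-1})$. So its image in $K_*(Y_s/Y_{s-1})$ is the boundary of a class in $K_{*+1}(Y/Y_s)$. That class dies in $K_{*+1}(Y/Y_{s+\delta})$, so its boundary dies in $K_*(Y_{s+\delta}/Y_{s-1})$.
\end{proof}

\section{Proof of Proposition \ref{prop_comparison}}\label{sec_comparison}

Choose an equivalence $K\otimes X\simeq K\otimes X_0$ of $K$-modules. If $K$ were an $E_\infty$-algebra over $E$, this would give an equivariant equivalence $K\otimes X^{\otimes N}\simeq K\otimes X_0^{\otimes N}$. It is not, but we will construct a substitute for the missing equivariant multiplication $K^{\otimes N}\otimes K\to K$. The substitute exists in a range of degrees, after applying $\capT_c$, and we build it one generator $u_i$ at a time.

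Fix $N$, $a$, $c$ and $e$ as in the proposition. For $0\leq b\leq N$, put
\[
L_b=\Ind_{\Sigma_b\times\Sigma_{N-b}}^{\Sigma_N}(\sgn\boxtimes\kappa).
\]

\begin{lem}\label{lem_ext}
If $b-b'>3r+1$, then $\Ext^r_{\kappa[\Sigma_N]}(L_b,L_{b'})=0$.
\end{lem}

\begin{proof}
We first show that $H^r(\Sigma_k;\sgn)=0$ for $k>3r+1$. The group $H_r(\Sigma_k;\sgn)$ is the part of degree $r+k$ and weight $k$ in the homology of the free $E_\infty$-ring on $S^1$. By \cite{CLM}, this homology is free graded commutative on a class $x$ of degree and weight $1$, together with certain iterated Dyer--Lashof operations on $x$.

Each operation that occurs multiplies the weight by $p$, and takes a class of degree $t$ to one of degree at least $pt+p-2$. So every generator other than $x$ has degree at least $(2p-2)/p\geq4/3$ times its weight. Since $x^2=0$, a nonzero class satisfies $r+k\geq\frac43(k-1)+1$. That is, $k\leq3r+1$.

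By the Mackey formula and Shapiro's lemma, $\Ext^r(L_b,L_{b'})$ is a sum of groups
\[
H^r(\Sigma_{k_1}\times\Sigma_{k_2}\times\Sigma_{k_3}\times\Sigma_{k_4};\kappa\boxtimes\sgn\boxtimes\sgn\boxtimes\kappa)
\]
with $k_1+k_2=b$ and $k_1+k_3=b'$. Here $k_2\geq b-b'$, so these groups vanish by the K\"unneth theorem.
\end{proof}

Let $u$ be one of the $u_i$, and let $C=E/u$. Then $K_*C$ is free on the unit and one class of degree $1$. Let $\epsilon\colon K_*C\to K_*$ be the projection onto the unit summand. Since $K_*$ is symmetric monoidal,
\[
K_*(C^{\otimes N})=\bigoplus_{b=0}^NM_b,\qquad M_b=\Sigma^bK_*\otimes_\kappa L_b,
\]
and $\epsilon^{\otimes N}$ is the projection onto $M_0=K_*$. Put $b_i=7(e-1-i)$ for $0\leq i<e$.

\begin{lem}\label{lem_quotient}
Let $Y$ be a left $K$-module with $\Sigma_N$-action. There is a map of spectra with $\Sigma_N$-action
\[
\tau_{[a,a+e)}(C^{\otimes N}\otimes Y)\longrightarrow Y'
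\]
with the following properties. The homotopy of $Y'$ lies in degrees $[a,a+e)$, and in degree $a+i$ the map is the projection
\[
\bigoplus_bM_b\otimes_{K_*}\pi_*Y\longrightarrow\bigoplus_{b\leq b_i}M_b\otimes_{K_*}\pi_*Y .
\]
\end{lem}

\begin{proof}
Give filtered spectra the $t$-structure in which $F$ is connective when each $F_{a'}$ has no homotopy below degree $a'$. Truncations are formed levelwise, and the heart consists of graded abelian groups. The ring $\nu K$ is connective. So the category $\mathcal D$ of right $\nu K$-modules with $\Sigma_N$-action inherits a $t$-structure, whose heart consists of graded $K_*[\Sigma_N]$-modules. Write $\pi_i^\heartsuit$ for its homotopy objects. For a right $K$-module $J$ with $\Sigma_N$-action, $\pi_i^\heartsuit\nu J=\pi_{*+i}J$ for all $i\geq0$.

\emph{Step 1: a vanishing range in $\mathcal D$.} Let $J$ be a right $K$-module with $\Sigma_N$-action, and let $M'$ lie in the heart. Nonequivariantly, $J$ is a sum of suspensions of $K$. So the nonequivariant mapping spectrum from $\nu J$ to $M'$ is the discrete group $\Hom_{K_*}(\pi_*J,M')$. Hence
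\[
[\nu J,\Sigma^rM']_{\mathcal D}=\Ext^r_{K_*[\Sigma_N]}(\pi_*J,M').
\]
There is also a cofiber sequence $\Sigma\nu(\Sigma^{-1}J)\to\nu J\to\pi_*J$ in $\mathcal D$. Therefore $[\pi_*J,\Sigma^rM']_{\mathcal D}$ vanishes whenever $\Ext^r$ and $\Ext^{r-2}$ from $\pi_*J$ to $M'$ vanish in all internal degrees.

Now $M_b=\pi_*J$ for $J=\Ind_{\Sigma_b\times\Sigma_{N-b}}^{\Sigma_N}(S^1)^{\wedge b}\wedge K$. So Lemma \ref{lem_ext} gives
\begin{equation}\label{eq_vanishing}
[M_b,\Sigma^rM_{b'}]_{\mathcal D}=0\qquad\text{if }b-b'>3r+1,
\end{equation}
and the same holds after any shifts of the internal gradings.

\emph{Step 2: construction of a quotient.} Let $J=C^{\otimes N}\otimes K$, and let $R^e$ be the truncation of $\nu J$ to $t$-degrees $[0,e)$. Each of its homotopy objects in this range is a shift of $\bigoplus_bM_b$. By descending induction on $i$ we construct maps $R^{i+1}\to R^i$, for $0\leq i<e$. The map $R^{i+1}\to R^i$ will be the quotient by $G_i=\bigoplus_{b>b_i}M_b$ on $\pi_i^\heartsuit$, and an isomorphism on all other homotopy objects.

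Suppose that $R^{i+1}$ has been built. The obstructions to realizing the inclusion $G_i\subseteq\pi_i^\heartsuit R^{i+1}$ by a map $\Sigma^iG_i\to R^{i+1}$ lie in the groups
\[
\big[G_i,\Sigma^{j-i+1}\pi_j^\heartsuit R^{i+1}\big]_{\mathcal D},\qquad i<j<e .
\]
The object $\pi_j^\heartsuit R^{i+1}$ involves only those $M_{b'}$ with $b'\leq b_j$. For $b>b_i$ we then have
\[
b-b'>7(j-i)\geq3(j-i+1)+1 .
\]
So the obstruction groups vanish by \eqref{eq_vanishing}. Choose such a map, and let $R^i$ be its cofiber.

\emph{Step 3: tensoring with $Y$.} Nonequivariantly, $Y$ is a sum of suspensions of $K$. Hence the functor $-\wedge_{\nu K}\nu Y$, from $\mathcal D$ to filtered spectra with $\Sigma_N$-action, is $t$-exact. It is given on hearts by $-\otimes_{K_*}\pi_*Y$, and it takes $\nu J$ to $\nu(J\wedge_KY)=\nu(C^{\otimes N}\otimes Y)$. Apply this functor to $R^e\to R^0$ and take the $a$th term of the filtration. The result is the required map.
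\end{proof}

For a spectrum $Y$ with $\Sigma_N$-action, let $\mathbb T(Y)$ be the finitely filtered spectrum
\[
i\longmapsto\capT_c(\tau_{[a+i,a+e)}Y),\qquad0\leq i\leq e .
\]
It is a functor of $\tau_{[a,a+e)}Y$. Its graded pieces are the values of $\capT_c$ on the Eilenberg--Mac\,Lane spectra $\Sigma^{a+i}H\pi_{a+i}Y$, for $0\leq i<e$.

\begin{lem}\label{lem_retraction}
For every left $K$-module $Y$ with $\Sigma_N$-action, there is a filtered map $\mathbb T(C^{\otimes N}\otimes Y)\to\mathbb T(Y)$ that is induced on graded pieces by $\epsilon^{\otimes N}\otimes1$.
\end{lem}

\begin{proof}
Take $Y'$ as in Lemma \ref{lem_quotient}. The unit $E\to C$ gives a composite
\[
\tau_{[a,a+e)}Y\longrightarrow\tau_{[a,a+e)}(C^{\otimes N}\otimes Y)\longrightarrow Y'.
\]
On homotopy groups, this is the inclusion of the summand with $b=0$. Each remaining summand is an $\FF_p$-module induced from $\Sigma_b\times\Sigma_{N-b}$, where $0<b\leq7(e-1)<p^{c+1}$. By Lemma \ref{lem_induced}, $\capT_c$ annihilates the corresponding Eilenberg--Mac\,Lane spectra.

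So $\mathbb T(Y)\to\mathbb T(Y')$ is an equivalence. On graded pieces, its inverse is induced by the projection onto the summand with $b=0$. Compose this inverse with $\mathbb T(C^{\otimes N}\otimes Y)\to\mathbb T(Y')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_comparison}]
Put $C_i=E/u_i$, with projections $\epsilon_i\colon K_*C_i\to K_*$, and choose unital maps $C_i\to K$. Their product $C_0\otimes\cdots\otimes C_{n-1}\to K$ is unital, and so is an equivalence.

Let $\mu\colon K_*K\to K_*$ be induced by the multiplication of $K$. It is a ring map because $K$ is homotopy commutative. Its restriction to $K_*C_i$ is $\epsilon_i$, because $K_*$ is concentrated in even degrees. So $\mu=\epsilon_0\otimes\cdots\otimes\epsilon_{n-1}$.

Let $Y_0=K\otimes X_0^{\otimes N}$. We have
\[
K\otimes(K\otimes X_0)^{\otimes N}\simeq C_0^{\otimes N}\otimes\cdots\otimes C_{n-1}^{\otimes N}\otimes Y_0 .
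\]
Applying Lemma \ref{lem_retraction} $n$ times gives a filtered map
\[
\rho\colon\mathbb T\big(K\otimes(K\otimes X_0)^{\otimes N}\big)\longrightarrow\mathbb T(Y_0).
\]
On graded pieces, $\rho$ is induced by the $N$th tensor power of the map
\[
\mu\otimes1\colon K_*K\otimes_{K_*}K_*X_0\to K_*X_0 .
\]

Choose an equivalence of left $K$-modules $\varphi\colon K\otimes X\to K\otimes X_0$, and let $\alpha\colon X\to K\otimes X_0$ be its restriction along the unit. Then $(\mu\otimes1)\circ K_*\alpha=\pi_*\varphi$. The map $\alpha^{\otimes N}$ is equivariant, so we can form
\[
\rho\circ\mathbb T(K\otimes\alpha^{\otimes N})\colon\ \mathbb T(K\otimes X^{\otimes N})\longrightarrow\mathbb T(Y_0).
\]
On graded pieces this is induced by the isomorphism $(\pi_*\varphi)^{\otimes N}$. The filtrations are finite, so it is an equivalence of filtered spectra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angeltveit} V. Angeltveit, Topological Hochschild homology and cohomology of $A_\infty$ ring spectra, \emph{Geom. Topol.} 12 (2008).

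\bibitem{AB} G. Arone and L. Brantner, The action of Young subgroups on the partition complex, \emph{Publ. Math. IH\'ES} 133 (2021).

\bibitem{ADL} G. Arone, W. Dwyer and K. Lesh, Bredon homology of partition complexes, \emph{Doc. Math.} 21 (2016).

\bibitem{AK} G. Arone and M. Kankaanrinta, A functorial model for iterated Snaith splitting with applications to calculus of functors, in \emph{Stable and unstable homotopy}, Fields Inst. Commun. 19 (1998).

\bibitem{AM} G. Arone and M. Mahowald, The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres, \emph{Invent. Math.} 135 (1999).

\bibitem{BR} M. Behrens and C. Rezk, The Bousfield--Kuhn functor and topological Andr\'e--Quillen cohomology, \emph{Invent. Math.} 220 (2020).

\bibitem{Brantner} L. Brantner, \emph{The Lubin--Tate theory of spectral Lie algebras}, Ph.D. thesis, Harvard University, 2017.

\bibitem{Burklund} R. Burklund, Multiplicative structures on Moore spectra, arXiv:2203.14787.

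\bibitem{Ching} M. Ching, Bar constructions for topological operads and the Goodwillie derivatives of the identity, \emph{Geom. Topol.} 9 (2005).

\bibitem{CH} M. Ching and J. E. Harper, Derived Koszul duality and TQ-homology completion of structured ring spectra, \emph{Adv. Math.} 341 (2019).

\bibitem{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{FG} J. Francis and D. Gaitsgory, Chiral Koszul duality, \emph{Selecta Math.} 18 (2012).

\bibitem{Goodwillie} T. G. Goodwillie, Calculus III: Taylor series, \emph{Geom. Topol.} 7 (2003).

\bibitem{GS} J. P. C. Greenlees and H. Sadofsky, The Tate spectrum of $v_n$-periodic complex oriented theories, \emph{Math. Z.} 222 (1996).

\bibitem{HH} J. E. Harper and K. Hess, Homotopy completion and topological Quillen homology of structured ring spectra, \emph{Geom. Topol.} 17 (2013).

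\bibitem{Heuts} G. Heuts, Koszul duality and a conjecture of Francis--Gaitsgory, arXiv:2408.06173.

\bibitem{HL} M. J. Hopkins and J. Lurie, On Brauer groups of Lubin--Tate spectra I, preprint, 2017.

\bibitem{HS} M. Hovey and N. P. Strickland, Morava $K$-theories and localisation, \emph{Mem. Amer. Math. Soc.} 139 (1999).

\bibitem{KP} N. J. Kuhn and L. A. Pereira, Operad bimodules and composition products on Andr\'e--Quillen filtrations of algebras, \emph{Algebr. Geom. Topol.} 17 (2017).

\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, Derived induction and restriction theory, \emph{Geom. Topol.} 23 (2019).

\bibitem{Schonsheck} N. Schonsheck, TQ-completion and the Taylor tower of the identity functor, arXiv:2011.00570.

\bibitem{Strickland} N. P. Strickland, Products on $MU$-modules, \emph{Trans. Amer. Math. Soc.} 351 (1999).

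\end{thebibliography}

\end{document}
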